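\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ucodim}{\underline{co\,dim}}
\DeclareMathOperator{\ocodim}{\overline{co\,dim}}

\title[A short proof of a density theorem]{A short proof of a density theorem in fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Dyda and Kijaczko relates the density of $C_c^\infty(\Omega)$ in $W^{s,p}(\Omega)$ to the Assouad codimensions of the boundary of a bounded open set $\Omega\subset\R^d$. We give a short, self-contained proof of all its parts. Density, also in the critical case, follows by truncation with the help of one explicit function. Non-density follows from a fractional Hardy inequality, which we derive from the triangle inequality with the help of one explicit kernel.
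\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about approximating functions from a fractional Sobolev space $W^{s,p}(\Omega)$ by smooth functions with compact support. On a bounded Lipschitz domain this is possible when $sp\leq 1$, see \cite[Theorem 1.4.2.4]{Grisvard}. Dyda and Kijaczko \cite{DK} showed that for rougher sets the threshold $1$ is replaced by the Assouad codimensions of $\partial\Omega$. Our aim is to prove their theorem using nothing beyond basic integration theory.

Let $\Omega\subset\R^d$ be open, $0<s<1$ and $1\leq p<\infty$. The \emph{Gagliardo seminorm} of a measurable function $f\colon\Omega\to\R$ is
\[
[f]=[f]_{W^{s,p}(\Omega)}=\left(\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{d+sp}}\,dy\,dx\right)^{1/p},
\]
and $W^{s,p}(\Omega)$ consists of the functions for which the norm $\|f\|_{L^p(\Omega)}+[f]$ is finite. Complex-valued functions are covered by treating their real and imaginary parts separately.

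\begin{defn}
The space $W_0^{s,p}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in this norm.
\end{defn}

Here is the result that we prove. The geometric terms are explained in Section~\ref{sec:geom}.

\begin{thm}[{\cite[Theorem 2]{DK}}]\label{thm:main}
Suppose that $\Omega\subset\R^d$ is nonempty, bounded and open, $0<s<1$ and $1\leq p<\infty$.
\begin{itemize}
\item[(I)] If $sp<\ucodim_A(\partial\Omega)$, then $W_0^{s,p}(\Omega)=W^{s,p}(\Omega)$.
\item[(II)] If $sp=\ucodim_A(\partial\Omega)$, the set $\partial\Omega$ is $(d-sp)$-homogeneous and $p>1$, then $W_0^{s,p}(\Omega)=W^{s,p}(\Omega)$.
\item[(III)] If $sp>\ocodim_A(\partial\Omega)$ and $\Omega$ is $\kappa$-plump, then $W_0^{s,p}(\Omega)\neq W^{s,p}(\Omega)$.
\end{itemize}
\end{thm}

In \cite{DK} the homogeneity in (II) is worded as a property of $\Omega$, but it has to be read as a property of the boundary; see the comment after Definition~\ref{def:hom}. Earlier results of this kind are due to Caetano \cite{Caetano} for Besov and Triebel--Lizorkin spaces, and to Bogdan, Burdzy and Chen \cite{BBC} for $p=2$. Kijaczko \cite{Kijaczko} extended Theorem~\ref{thm:main} to power weights.

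The proof of (I) and (II) in \cite{DK} reduces the problem to bounded functions, then to the constant function, and estimates a sequence of cut-off functions. Case (II) needs in addition reflexivity, weak compactness and the weak closedness of closed convex sets. We treat both cases at once. We check that a small power of $\log_2(\diam\Omega/\dist(x,\partial\Omega))$ has finite seminorm, and dominated convergence then yields compactly supported approximations of every $f\in W^{s,p}(\Omega)$. The use of a function of finite energy which tends to infinity is borrowed from the theory of parabolic manifolds and recurrent graphs, see for example \cite{Valtorta} and \cite[Theorem 4.2]{LPS}. Logarithmic functions are, of course, the classical choice at a critical exponent.

The difficulty of (III) lies in the following Hardy inequality of Dyda and V\"ah\"akangas, which is quoted in \cite{DK}. We prove it in full.

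\begin{thm}[{a case of \cite[Theorem 1]{DV}}]\label{thm:hardy}
Under the assumptions of Theorem~\ref{thm:main}~(III), there is a constant $C$ such that
\[
\int_\Omega\frac{|u(x)|^p}{\dist(x,\partial\Omega)^{sp}}\,dx\leq C[u]^p\qquad\text{for all }u\in C_c^\infty(\Omega).
\]
\end{thm}

As in \cite{Dyda,DV}, we compare $u(x)$ with the values of $u$ much closer to the boundary and absorb the resulting term. On the half-line this can be done by simply averaging the triangle inequality, see \cite{Mironescu}. For plump sets, the proof in \cite{DV} uses a Whitney decomposition, a covering theorem, a count of the cubes in different generations and a splitting of $\Omega$ that depends on $u$. Our contribution is to replace these steps by Fubini's theorem (Lemma~\ref{lem:volume}) and the kernel \eqref{eq:kernel}, which we integrate in each variable in the manner of Schur's test. For other approaches to related inequalities in metric spaces, see \cite{DLV,EK}.

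At the end we show that the condition $p>1$ cannot be dropped from (II), by settling the case of the Koch snowflake which was left open in \cite{DK}. This example is not used in the proof of Theorem~\ref{thm:main}.

\section{Geometrical definitions}\label{sec:geom}

From now on $\Omega$ is nonempty, bounded and open, $D=\diam\Omega$ and $d_\Omega(x)=\dist(x,\partial\Omega)$. Then $\diam\partial\Omega=D$, the function $d_\Omega$ is $1$-Lipschitz, and $0<d_\Omega\leq D/2$ on $\Omega$. For $r>0$ and $E\subset\R^d$ we put
\[
\Omega_r=\{x\in\Omega: d_\Omega(x)\leq r\},\qquad \widetilde E_r=\{x\in\R^d:\dist(x,E)\leq r\}.
\]
The three definitions below agree with those used in \cite{DK}.

\begin{defn}[\cite{KLV}]
Given $E\subset\R^d$ and $q\geq0$, consider the conditions
\begin{align}
|\widetilde E_r\cap B(\xi,R)|&\leq C\,r^qR^{d-q},\label{eq:thin}\\
|\widetilde E_r\cap B(\xi,R)|&\geq c\,r^qR^{d-q},\label{eq:fat}
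\end{align}
each required to hold, with some positive constant, for all $\xi\in E$ and $0<r<R<\diam E$. The \emph{lower Assouad codimension} $\ucodim_A(E)$ is the supremum of the exponents $q$ satisfying \eqref{eq:thin}. The \emph{upper Assouad codimension} $\ocodim_A(E)$ is the infimum of those satisfying~\eqref{eq:fat}.
\end{defn}

\begin{defn}[\cite{Vaisala}]
Let $0<\kappa<1$. The set $\Omega$ is \emph{$\kappa$-plump} if, whenever $x\in\overline\Omega$ and $0<r<D$, it contains a ball $B(z,\kappa r)$ with $|z-x|\leq r$.
\end{defn}

Using this with $r/2$ in place of $r$, we see that for a $\kappa$-plump set
\begin{equation}\label{eq:plump}
\Omega\cap B(\zeta,r)\text{ contains a ball of radius }\kappa r/2,\qquad \zeta\in\partial\Omega,\quad 0<r\leq D.
\end{equation}

\begin{defn}[\cite{Luukkainen}]\label{def:hom}
A set $E\subset\R^d$ is \emph{$\sigma$-homogeneous} if, for some constant $C$,
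\[
|\widetilde E_r\cap\overline B(\xi,R)|\leq C\,r^{d-\sigma}R^\sigma,\qquad \xi\in E,\quad 0<r\leq R<\infty.
\]
\end{defn}

Letting $r\to0$ shows that a set containing a ball is never $\sigma$-homogeneous with $\sigma<d$. This is why the assumption in (II) concerns $\partial\Omega$.

The geometric assumptions in (I) and (II) will be used only through the bound
\begin{equation}\label{eq:tube}
|\Omega_r|\leq Cr^q,\qquad 0<r\leq D,
\end{equation}
which holds with some $q>sp$ in case (I) and with $q=sp$ in case (II). In case (II) it follows from Definition~\ref{def:hom} with $R=D$. In case (I), choose $q>sp$ such that $E=\partial\Omega$ satisfies \eqref{eq:thin}. Finitely many balls of radius $R=D/2$ centred on $\partial\Omega$ cover $\Omega_{D/4}$, which gives \eqref{eq:tube} for $r\leq D/4$. For larger $r$ it holds because $|\Omega|<\infty$.

\section{Lemmas}

The first lemma serves for cases (I) and (II), and the second for case (III).

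\begin{lem}\label{lem:h}
Suppose that there is a continuous function $h\colon\Omega\to[0,\infty)$ such that $[h]<\infty$ and $h(x)\to\infty$ as $d_\Omega(x)\to0$. Then $W_0^{s,p}(\Omega)=W^{s,p}(\Omega)$.
\end{lem}

\begin{proof}
Given $f\in W^{s,p}(\Omega)$, let
\[
h_n=\max\{n-h,0\},\qquad f_n=\max\{-h_n,\min\{f,h_n\}\}.
\]
Each $f_n$ vanishes outside a compact subset of $\Omega$, and $f_n(x)=f(x)$ as soon as $n\geq|f(x)|+h(x)$. Moreover, $|f_n|\leq|f|$ and, since taking maxima and minima does not increase the largest increment,
\[
|f_n(x)-f_n(y)|\leq\max\{|f(x)-f(y)|,\,|h(x)-h(y)|\}.
\]
Dominated convergence, on $\Omega$ and on $\Omega\times\Omega$, shows that $f_n\to f$ in $W^{s,p}(\Omega)$.

It remains to mollify $g=f_n$, which is standard. Extend $g$ by zero, and let $\rho>0$ be a lower bound for the distance from its support to $\R^d\setminus\Omega$. Then
\[
[g]^p_{W^{s,p}(\R^d)}\leq[g]^p+2\|g\|_{L^p(\Omega)}^p\int_{|z|\geq\rho}\frac{dz}{|z|^{d+sp}}<\infty,
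\]
that is, $G(x,y)=(g(x)-g(y))|x-y|^{-s-d/p}$ belongs to $L^p(\R^{2d})$. Translating $g$ by $z$ translates $G$ by $(z,z)$, and translations are continuous in $L^p$. Hence $g(\cdot-z)\to g$ in $W^{s,p}(\R^d)$ as $z\to0$. By Minkowski's integral inequality, the mollifications $g*\varphi_\varepsilon$ converge to $g$ in the same norm, and for small $\varepsilon$ they belong to $C_c^\infty(\Omega)$.
\end{proof}

\begin{lem}\label{lem:volume}
Suppose that $\Omega$ is $\kappa$-plump and that $E=\partial\Omega$ satisfies \eqref{eq:fat} with an exponent $q$ and a constant $c$. Then for all $x\in\Omega$ and $0<\lambda<1$ the set
\[
A=\{y\in\Omega:\ |x-y|<4d_\Omega(x),\ d_\Omega(y)<\lambda d_\Omega(x)\}
\]
has measure $|A|\geq c(\kappa/4)^d\lambda^q d_\Omega(x)^d$.
\end{lem}

\begin{proof}
Put $R=d_\Omega(x)$ and $r=\lambda R$. Choose $\xi\in\partial\Omega$ with $|x-\xi|=R$ and let $T=\widetilde E_r\cap B(\xi,R)$, so that $|T|\geq c\lambda^qR^d$ by \eqref{eq:fat}.

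For $z\in T$, pick $\zeta\in\partial\Omega$ with $|z-\zeta|\leq r$. Every $y\in\Omega\cap B(\zeta,r)$ satisfies $d_\Omega(y)<r$, $|y-z|<2r$ and $|x-y|<2R+2r<4R$, and so it lies in $A\cap B(z,2r)$. Thus, by \eqref{eq:plump}, the set $A$ fills at least the fraction $(\kappa/4)^d$ of $B(z,2r)$. By Fubini's theorem,
\[
|A|=\int_{\R^d}\frac{|A\cap B(z,2r)|}{|B(z,2r)|}\,dz\geq(\kappa/4)^d\,|T|.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases I and II]
Let
\[
L(x)=\log_2\frac{D}{d_\Omega(x)}\geq1,\qquad h(x)=L(x)^a.
\]
By Lemma~\ref{lem:h}, it is enough to find $a\in(0,1)$ for which $[h]<\infty$. If $d_\Omega(x)\leq d_\Omega(y)$, then $L(y)\leq L(x)$, and so $h(y)\geq L(x)^{a-1}L(y)$. Since $d_\Omega(y)\leq d_\Omega(x)+|x-y|$, we get
\[
0\leq h(x)-h(y)\leq L(x)^{a-1}\bigl(L(x)-L(y)\bigr)\leq L(x)^{a-1}\log_2\left(1+\frac{|x-y|}{d_\Omega(x)}\right).
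\]
By symmetry and the substitution $y=x+d_\Omega(x)z$,
\[
[h]^p\leq2\int_{\R^d}\frac{(\log_2(1+|z|))^p}{|z|^{d+sp}}\,dz\ \int_\Omega\frac{dx}{d_\Omega(x)^{sp}L(x)^{(1-a)p}}.
\]
The first integral is finite because $0<s<1$. We split the second one over the sets $\{j\leq L<j+1\}$, on which $2^{-j-1}D<d_\Omega\leq2^{-j}D$. By \eqref{eq:tube}, it is at most a constant times
\[
\sum_{j=1}^\infty 2^{-j(q-sp)}\,j^{-(1-a)p}.
\]
In case (I) we have $q>sp$, and the series converges for every $a$. In case (II) we have $q=sp$ and $p>1$, and it converges for $0<a<1-1/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Choose $q<sp$ such that $E=\partial\Omega$ satisfies \eqref{eq:fat}. For $0<\lambda<1$ and $x,y\in\Omega$ let
\begin{equation}\label{eq:kernel}
k(x,y)=\left(|x-y|+\frac{d_\Omega(y)}{\lambda}\right)^{-d-sp}\leq|x-y|^{-d-sp}.
\end{equation}
There are constants $c_1,c_2>0$, independent of $x$, $y$ and $\lambda$, such that
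\begin{equation}\label{eq:marginals}
\int_\Omega k(x,y)\,dy\geq\frac{c_1\lambda^q}{d_\Omega(x)^{sp}},\qquad
\int_\Omega k(x,y)\,dx\leq\frac{c_2\lambda^{sp}}{d_\Omega(y)^{sp}}.
\end{equation}
The first bound follows from Lemma~\ref{lem:volume}, because $k(x,y)\geq(5d_\Omega(x))^{-d-sp}$ for $y\in A$. For the second, integrate over all of $\R^d$ and substitute $x=y+\lambda^{-1}d_\Omega(y)z$; this gives $c_2=\int_{\R^d}(1+|z|)^{-d-sp}\,dz$.

Let $u\in C_c^\infty(\Omega)$, so that $H=\bigl(\int_\Omega|u|^pd_\Omega^{-sp}\,dx\bigr)^{1/p}$ is finite. Apply the triangle inequality in $L^p(\Omega\times\Omega,\,k(x,y)\,dx\,dy)$ to $u(x)=(u(x)-u(y))+u(y)$. By \eqref{eq:kernel} and \eqref{eq:marginals},
\[
(c_1\lambda^q)^{1/p}H\leq[u]+(c_2\lambda^{sp})^{1/p}H.
\]
Since $q<sp$, we can fix $\lambda$ so small that $c_2\lambda^{sp}<c_1\lambda^q$. Moving the last term to the left completes the proof.
\end{proof}

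\begin{proof}[Proof of Theorem~\ref{thm:main}, case III]
As $d_\Omega$ is bounded on $\Omega$, Theorem~\ref{thm:hardy} gives $\|u\|_{L^p(\Omega)}\leq C[u]$ for $u\in C_c^\infty(\Omega)$, and by continuity for $u\in W_0^{s,p}(\Omega)$. The constant function $1\in W^{s,p}(\Omega)$ violates this inequality.
\end{proof}

\begin{example}[Koch snowflake, $p=1$]
Let $\Omega\subset\R^2$ be the interior of the Koch snowflake and let $\gamma=\log4/\log3$. This domain is plump, and both Assouad codimensions of its boundary equal $2-\gamma$, see \cite[Section 4]{DK}. The boundary carries a probability measure $\mu$ with $\mu(B(\xi,r))$ comparable to $r^\gamma$ for $\xi\in\partial\Omega$ and $0<r\leq D$, see \cite[Section 5]{Hutchinson}. In particular, $\partial\Omega$ is $\gamma$-homogeneous, and $\mu(B(x,r))\leq Cr^\gamma$ for all $x\in\R^2$ and $r>0$. Theorem~\ref{thm:main} therefore covers all exponents except
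\[
p=1,\qquad s=2-\gamma.
\]
We show that density fails in this case, by the telescoping argument familiar from trace theorems (compare \cite[Section 18]{Triebel}).

Let $u\in C_c^\infty(\Omega)$ and $r_j=2^{-j}D$ for $j\geq0$. For $\xi\in\partial\Omega$ let $m_j(\xi)$ be the mean of $u$ over $U_j(\xi)=\Omega\cap B(\xi,r_j)$. Then $m_j=0$ for large $j$, and by \eqref{eq:plump}
\[
|m_j(\xi)-m_{j+1}(\xi)|\leq Cr_j^{-4}\int_{U_j(\xi)}\int_{U_j(\xi)}|u(x)-u(y)|\,dy\,dx.
\]
If $x,y\in U_j(\xi)$, then $\xi\in B(x,r_j)$ and $|x-y|<2r_j$. Summing over $j$ and integrating in $\xi$, we obtain
\[
\int|m_0|\,d\mu\leq C\int_\Omega\int_\Omega|u(x)-u(y)|\sum_{j:\,2r_j>|x-y|}r_j^{\gamma-4}\,dy\,dx\leq C'[u]_{W^{s,1}(\Omega)},
\]
because $4-\gamma=2+s$. The left-hand side depends continuously on $u\in L^1(\Omega)$, so the inequality extends to $W_0^{s,1}(\Omega)$. It fails for $u=1$, and hence $W_0^{s,1}(\Omega)\neq W^{s,1}(\Omega)$.
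\end{example}

\begin{thebibliography}{99}

\bibitem{BBC}
{\sc Bogdan, K., Burdzy, K., and Chen, Z.-Q.}
\newblock Censored stable processes.
\newblock {\em Probab. Theory Related Fields 127}, 1 (2003), 89--152.

\bibitem{Caetano}
{\sc Caetano, A.~M.}
\newblock Approximation by functions of compact support in Besov--Triebel--Lizorkin spaces on irregular domains.
\newblock {\em Studia Math. 142}, 1 (2000), 47--63.

\bibitem{Dyda}
{\sc Dyda, B.}
\newblock A fractional order Hardy inequality.
\newblock {\em Illinois J. Math. 48}, 2 (2004), 575--588.

\bibitem{DK}
{\sc Dyda, B., and Kijaczko, M.}
\newblock On density of compactly supported smooth functions in fractional Sobolev spaces.
\newblock arXiv:2104.08953 (2021).

\bibitem{DLV}
{\sc Dyda, B., Lehrb\"ack, J., and V\"ah\"akangas, A.~V.}
\newblock Fractional Poincar\'e and localized Hardy inequalities on metric spaces.
\newblock arXiv:2108.07209 (2021).

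\bibitem{DV}
{\sc Dyda, B., and V\"ah\"akangas, A.~V.}
\newblock A framework for fractional Hardy inequalities.
\newblock {\em Ann. Acad. Sci. Fenn. Math. 39}, 2 (2014), 675--689.

\bibitem{EK}
{\sc Eriksson-Bique, S., and Kline, J.}
\newblock Self-improvement of fractional Hardy inequalities in metric measure spaces via hyperbolic fillings.
\newblock arXiv:2412.02848 (2024).

\bibitem{Grisvard}
{\sc Grisvard, P.}
\newblock {\em Elliptic problems in nonsmooth domains}.
\newblock Pitman, Boston, MA, 1985.

\bibitem{Hutchinson}
{\sc Hutchinson, J.~E.}
\newblock Fractals and self-similarity.
\newblock {\em Indiana Univ. Math. J. 30}, 5 (1981), 713--747.

\bibitem{KLV}
{\sc K\"aenm\"aki, A., Lehrb\"ack, J., and Vuorinen, M.}
\newblock Dimensions, Whitney covers, and tubular neighborhoods.
\newblock {\em Indiana Univ. Math. J. 62}, 6 (2013), 1861--1889.

\bibitem{Kijaczko}
{\sc Kijaczko, M.}
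\newblock Fractional Sobolev spaces with power weights.
\newblock arXiv:2110.04012 (2021).

\bibitem{LPS}
{\sc Lenz, D., Puchert, S., and Schmidt, M.}
\newblock Recurrent and (strongly) resolvable graphs.
\newblock arXiv:2301.01994 (2023).

\bibitem{Luukkainen}
{\sc Luukkainen, J.}
\newblock Assouad dimension: antifractal metrization, porous sets, and homogeneous measures.
\newblock {\em J. Korean Math. Soc. 35}, 1 (1998), 23--76.

\bibitem{Mironescu}
{\sc Mironescu, P.}
\newblock The role of the Hardy type inequalities in the theory of function spaces.
\newblock {\em Rev. Roumaine Math. Pures Appl. 63}, 4 (2018), 447--525.

\bibitem{Triebel}
{\sc Triebel, H.}
\newblock {\em Fractals and spectra}.
\newblock Birkh\"auser, Basel, 1997.

\bibitem{Vaisala}
{\sc V\"ais\"al\"a, J.}
\newblock Uniform domains.
\newblock {\em Tohoku Math. J. 40}, 1 (1988), 101--118.

\bibitem{Valtorta}
{\sc Valtorta, D.}
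\newblock Reverse Khas'minskii condition.
\newblock arXiv:1005.2401 (2010).

\end{thebibliography}
\end{document}
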